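\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage{hyperref}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\tg}{{:}\,}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\env}{\operatorname{env}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
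\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Scheduled Quantum Bisimilarity\\ is a Decidable Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Verifying a quantum protocol against its specification needs an equivalence that is physically sound, compositional and decidable.
The scheduled bisimilarity of the calculus lqCCS is sound and is preserved by parallel composition.
However, its labelled characterization quantifies over all superoperators, and it was known to be decidable only for a restricted class of processes.
We prove that it is the equivalence of a real-weighted automaton in which each qubit is replaced by a four-valued index.
We then determine exactly which sets of superoperators can replace the quantification: two fixed one-qubit maps suffice, while neither a single map nor all the trace-preserving ones do.
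The induced equivalence on processes is a congruence for every operator.
It is decidable for the whole calculus, and it is $\CeqP$-complete.
It becomes $\PSPACE$-complete when finite-control recursion is added, and undecidable with general recursion.
\keywords{Quantum process calculi \and bisimulation congruences \and weighted automata \and computational complexity.}
\end{abstract}

\section{Introduction}

Quantum communication protocols are concurrent systems whose parties exchange qubits as well as classical messages, and process calculi are a natural language for them~\cite{GN05,FDY12,CGLT-popl}.
A protocol is then verified by proving it equivalent to a specification.
The equivalence should identify the systems that no physical experiment separates, it should be preserved by the operators of the language, and some algorithm should be able to check it.

Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{CGLT24} addressed the first two requirements in lqCCS, a linearly typed quantum CCS whose choices are resolved by schedulers that read only classical tags.
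Their main theorem is that saturated bisimilarity $\sim_s$, which is closed under parallel contexts, coincides with a labelled bisimilarity $\sim_l$.
This does not give an algorithm, because a labelled bisimulation must be closed under every superoperator on the qubits of the environment.
They leave the removal of this closure, decidability, and the comparison of processes on all quantum states as open problems.
Their extended version~\cite{CGLT26} shows that the closure cannot be dropped in general.
It also exhibits a class of processes for which it can be dropped, and obtains decidability for that class.

To see the difficulty, let Alice hold a Bell pair, and suppose that there are no other qubits.
She sends one half of the pair and waits until it comes back.
Then she measures the other half, and takes a last step only if the outcome is $j$.
Whatever trace-preserving operation is applied to the travelling qubit, the last step has probability $1/2$, so the versions $j=0$ and $j=1$ look alike.
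Yet an observer separates them by measuring the travelling qubit and returning it only on outcome $0$.
What a process reveals thus depends on how its qubits are treated between an output and a later input, and there is a continuum of possible treatments.

In this paper we settle the three problems for the whole calculus, with no restriction on communication.
We write quantum states in the Pauli basis, so that a qubit becomes an index in $\{0,1,2,3\}$ and a process becomes a weighted automaton.
Our main result is that $\sim_s$ is the equivalence of this automaton (Theorem~\ref{thm:main}), a characterization that mentions neither contexts nor operations of the environment.
It has three consequences.
\begin{itemize}
\item Closure under a set of superoperators characterizes $\sim_s$ \emph{if and only if} its one-qubit members generate the algebra of all linear maps on a qubit (Theorem~\ref{thm:complete}). The least size of such a set is two.
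\item Bisimilarity of open processes, on all quantum states, is a congruence for all the operators and for recursive definitions (Theorem~\ref{thm:congruence}).
\item Bisimilarity is $\CeqP$-complete, both for given states and for all states. With finite-control recursion it is $\PSPACE$-complete, although data range over $\mathbb N$, and with general recursion it is $\Pi^0_1$-complete (Theorem~\ref{thm:complexity}).
\end{itemize}
The $\CeqP$ lower bound needs only one qubit and no communication.
Hence quantum inputs, entanglement and concurrency do not raise the complexity.

\paragraph{\textbf{Related Works.}}
The calculus comes from~\cite{CGLT-popl}, and the two bisimilarities come from~\cite{CGLT24}, which adapts the tags of~\cite{CP07}.
The closest result to ours is the decidable class of~\cite{CGLT26}.
That paper also gives a semantics in which processes are weighted by density operators, and our vectors $\hat\Delta$ are such weighted sums written in coordinates.
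Transition systems weighted by quantum effects, which are parametric in the initial state, are studied in~\cite{CGLT-concur,CDLT}.
Closure under superoperators appears in the open bisimilarity of~\cite{DF12}.
Congruence theorems are known for qCCS and CQP~\cite{FDY12,Dav12}, and a symbolic algorithm for ground bisimilarity of qCCS is given in~\cite{FDY14}.
These concern different, unscheduled equivalences.

Several of our ingredients are standard elsewhere.
Deciding equivalence by linear algebra goes back to Sch\"utzenberger~\cite{Sch61}.
It has been applied to distributions of Markov chains~\cite{DHR08} and to sequential quantum machines~\cite{WLY19}.
An interactive quantum device is known to be linear in each intervention made on it, which is the basis of the theory of quantum combs~\cite{CDP09}.
Expanding a quantum wire in the Pauli basis is the device used for cutting circuits in~\cite{PHOW20}.
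Exact equivalence of quantum circuits is complete for $\mathsf{coNQP}=\CeqP$~\cite{Tan10,FGHP99}.
For recursion, we use the bound on chains of equivariant subspaces of~\cite{BFKM24}, which gives an exponential-time algorithm for weighted register automata.
We reach polynomial space by combining it with the sum-of-squares test for finite automata~\cite{Tze96,KMOWW13}.

\paragraph{\textbf{Synopsis.}}
Section~\ref{sec:bg} fixes notation and states the results that we quote.
Section~\ref{sec:calc} recalls lqCCS.
Section~\ref{sec:beh} contains the characterizations and the congruence theorem, and Section~\ref{sec:dec} the complexity bounds.
Section~\ref{sec:conc} concludes.
The typing rules and the complete proofs are in the appendices.

\section{Background}\label{sec:bg}

\subsection{Distributions and Quantum States}

A \emph{distribution} $\Delta$ is a finitely supported non-negative function whose \emph{mass} $|\Delta|=\sum_s\Delta(s)$ is at most $1$.
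The missing mass plays the role of the deadlock state $\bot$ of~\cite{CGLT24}.
We write $\overline s$ for the point distribution on $s$.

For a finite set $\Sigma$ of qubit names, $\Herm(\Sigma)$ is the real vector space of Hermitian operators on those qubits.
A \emph{state} is a positive element of trace $1$, and the states span $\Herm(\Sigma)$.
A \emph{superoperator} is a completely positive, trace non-increasing linear map on one or more qubits.
We write $\E^{\tilde q}$ for $\E$ acting on the distinct qubits $\tilde q$, tensored with the identity on all others.
A \emph{measurement} $\M=\{M_m\}_{m<k}$ satisfies $\sum_m M_m^\dagger M_m=I$, and its outcome $m$ has the superoperator $\mathcal M_m(\rho)=M_m\rho M_m^\dagger$.
The projective measurements in the bases $\ket0,\ket1$ and $\ket+,\ket-$ are $\M_{01}$ and $\M_\pm$.
The Bell state $\Phi$ is the projector on $(\ket{00}+\ket{11})/\sqrt2$.
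See~\cite{NC10} for details.

\subsection{Pauli Coordinates}

Let $\sigma_0,\dots,\sigma_3$ be the Pauli matrices $I,X,Y,Z$.
Let $4^\Sigma$ be the set of maps $\alpha\colon\Sigma\to\{0,1,2,3\}$, and let $\vec0$ be the zero map.
Juxtaposition denotes the union of maps with disjoint domains.
The operators $\sigma_\alpha=\bigotimes_q\sigma_{\alpha(q)}$ form an orthogonal basis of $\Herm(\Sigma)$.
An operator $\rho$, and a linear map $\F$ on $\Herm(\Gamma)$, have the real coordinates
\[
\rho[\alpha]=\tr(\sigma_\alpha\rho),\qquad
\F[\alpha',\alpha]=2^{-|\Gamma|}\tr\big(\sigma_{\alpha'}\F(\sigma_\alpha)\big).
\]
For $\Gamma\subseteq\Sigma$, $\rho\in\Herm(\Sigma)$ and $\beta\in4^{\Sigma\setminus\Gamma}$ we have
\begin{equation}\label{eq:pauli}
(\tr_\Gamma\rho)[\beta]=\rho[\vec0\beta],\qquad
\big((\F\otimes\id)\rho\big)[\alpha'\beta]=\sum_{\alpha\in4^\Gamma}\F[\alpha',\alpha]\,\rho[\alpha\beta].
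\end{equation}

\subsection{Counting, Space and Chains of Subspaces}

$\GapP$ is the class of differences of two $\#\mathsf P$ functions, and $\CeqP$ is the class of their zero sets.
It contains $\mathsf{coNP}$ and is contained in $\PSPACE$.
By the parsimonious Cook--Levin reduction, it is $\CeqP$-complete to decide whether two Boolean formulas on the same variables have equally many models.

\begin{fact}[\cite{FFK94}]\label{fact:gap}
$\GapP$ contains the polynomial-time integer functions.
It is closed under products, and under summation over all strings of polynomial length.
\end{fact}

\begin{fact}[\cite{Coo85,Bor77}]\label{fact:matrix}
The product of a list of integer matrices of total size $N$ can be computed in work space $O(\log^2N)$.
\end{fact}

\begin{fact}[{\cite[Sect.~4]{BFKM24}}]\label{fact:length}
Let the automorphisms of $(\mathbb Q,<)$ act on a set $S$ with $h$ orbits, each isomorphic to the set of $j$-element subsets of $\mathbb Q$ for some $j\le k$.
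In the real vector space with basis $S$, a chain of invariant subspaces has at most $h\cdot(k+1)!$ proper inclusions.
\end{fact}
Indeed, that paper proves that the maximal length of chains is additive over orbits, and that for one orbit it satisfies $l_j\le1+j\,l_{j-1}$, where $l_0=1$.

\section{The Process Calculus}\label{sec:calc}

\subsection{Syntax and Type System}

Values $v$ are Booleans, natural numbers and qubit names.
Variables and channels are typed accordingly.
With $t$ ranging over an infinite set of tags, the syntax is
\begin{align*}
P &::= \nil_{\tilde e}\mid \pi.P\mid \ite ePP\mid P+P\mid P\parallel P\mid P\setminus c\mid A(\tilde e)\\
\pi &::= t\tg\tau\mid (t,t)\tg\tau\mid t\tg\E(\tilde e)\mid t\tg\M(\tilde e\rhd x)\mid t\tg c?x\mid t\tg c!e\\
e &::= x\mid v\mid\neg e\mid e\lor e\mid e\le e\mid e=e
\end{align*}
where $\E$ is trace-preserving.
The order $\le$ compares numbers, and equality on qubits compares their names.
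The process $\nil_{\tilde e}$ keeps the qubits $\tilde e$ forever.

Without the calls $A(\tilde e)$ this is exactly lqCCS.
We add them because our characterizations also cover recursion.
There are finitely many definitions $A(\tilde x)\triangleq P$, where the free variables of $P$ are among $\tilde x$ and every call in $P$ is under a prefix.
The definitions are \emph{finite-control} if no body contains $\parallel$ or $\setminus$.

The judgment $\Gamma\vdash P$ says that $P$ owns exactly the qubits $\Gamma$ (Appendix~\ref{app:types}).
Parallel components own disjoint sets, and sending a qubit gives it away.
All processes are assumed well typed, and $\Gamma_P$ is the type of $P$.

\begin{example}\label{ex:alice}
The two versions of Alice own $\{p,q\}$. For $j=0,1$ they are
\[
P_j=t\tg c!q.\;t\tg c?x.\;t\tg\M_{01}(p\rhd y).\;\ite{y=j}{t\tg\tau.\nil_{p,x}}{\nil_{p,x}}.
\]
\end{example}

\subsection{Operational Semantics}

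A \emph{scheduler} $s$ is a tag or a pair of tags, and an \emph{action} $\mu$ is $\tau$, $c!v$ or $c?v$.
A \emph{label} is a pair $\ell=(s,\mu)$.
A \emph{move} of a closed process is a derivation of $P\xrightarrow{\mu}_s(\F_m,P_m)_m$ by the rules of Fig.~\ref{fig:rules}.
Its $m$-th \emph{branch} applies $\F_m$ to the qubits of $P$ and continues as $P_m$.

\begin{figure}[t]
\small
\begin{gather*}
s\tg\tau.P\xrightarrow{\tau}_s(\id,P)\qquad
t\tg\E(\tilde q).P\xrightarrow{\tau}_t(\E^{\tilde q},P)\\[1mm]
t\tg\M(\tilde q\rhd x).P\xrightarrow{\tau}_t(\mathcal M_m^{\tilde q},P[m/x])_m\\[1mm]
\frac{e\text{ evaluates to }v}{t\tg c!e.P\xrightarrow{c!v}_t(\id,P)}\qquad
\frac{v\text{ has the type of }x\qquad v\notin\Gamma_{t:c?x.P}}{t\tg c?x.P\xrightarrow{c?v}_t(\id,P[v/x])}\\[1mm]
\frac{P\xrightarrow{\mu}_s(\F_m,P_m)_m\quad \mu\text{ is not on }c}{P\setminus c\xrightarrow{\mu}_s(\F_m,P_m\setminus c)_m}\qquad
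\frac{P\xrightarrow{\mu}_s(\F_m,P_m)_m\quad \mu\text{ inputs no }q\in\Gamma_Q}{P\parallel Q\xrightarrow{\mu}_s(\F_m,P_m\parallel Q)_m}\\[1mm]
\frac{P\xrightarrow{c!v}_t(\id,P')\qquad Q\xrightarrow{c?v}_{t'}(\id,Q')}{P\parallel Q\xrightarrow{\tau}_{(t,t')}(\id,P'\parallel Q')}
\end{gather*}
\caption{Moves. The rules for $\parallel$ have symmetric versions, with the sender's tag always first. A sum has the moves of both summands, a conditional those of the selected branch, and a call those of its body with the values of the arguments substituted.}
\label{fig:rules}
\end{figure}

These are the rules of~\cite{CGLT24} with the quantum state factored out.
We have made explicit that a process cannot receive a qubit it already owns.
This is needed for typing, and it does not affect $\tau$-moves.
A label \emph{fits} $\Gamma$ unless it outputs a qubit outside $\Gamma$ or inputs a qubit in $\Gamma$.
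Let $\Gamma_\ell$ be $\Gamma$ with the qubit sent by $\ell$ removed, or the qubit received added.
By induction on derivations, the label $\ell$ of a move of $P$ fits $\Gamma_P$, and every continuation has type $(\Gamma_P)_\ell$.

As in~\cite{CP07,CGLT24}, tags must resolve all the choices.

\begin{definition}\label{def:det}
A closed process is \emph{deterministic} if every process reachable from it has at most one move for each scheduler, up to the value received when the move is an input.
\end{definition}

A \emph{configuration} $\conf{\rho,P}$ of type $(\Sigma,\Gamma)$ is a state $\rho$ of a finite register $\Sigma$ together with a closed process that owns $\Gamma\subseteq\Sigma$.
The qubits in $\Sigma\setminus\Gamma$ are the \emph{environment}.
A distribution of configurations has a given type, or is deterministic, if this holds throughout its support.
A label is \emph{over} $\Sigma$ if the qubit it carries, if any, is in $\Sigma$.

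For deterministic $\Delta$, the transition $\Delta\xrightarrow{\mu}_s\Delta'$ is defined as follows.
Suppose that $(s,\mu)$ is over $\Sigma$, that $\conf{\rho,P}$ has weight $p$, and that $P\xrightarrow{\mu}_s(\F_m,P_m)_m$.
Then each branch with $p_m=\tr\F_m(\rho)>0$ contributes weight $p\,p_m$ to $\conf{\F_m(\rho)/p_m,P_m}$.
Nothing else contributes.
For a distribution $\delta$ of schedulers, $\xrightarrow{\mu}_\delta$ takes the $\delta$-average of these successors.
Thus there is exactly one successor for each $\mu$ and $\delta$, possibly empty, and we call it the \emph{$(\delta,\mu)$-successor}.

\section{Behavioural Equivalence}\label{sec:beh}

\subsection{Saturated and Labelled Bisimilarity}

The relations below are between deterministic distributions.
We write $\Delta\parallel R$ for the result of putting $R$ in parallel with every process in $\Delta$.

\begin{definition}[Saturated Bisimilarity~\cite{CGLT24}]
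The relation $\sim_s$ is the largest one such that $\Delta\sim_s\Theta$ implies the following.
\begin{itemize}
\item $\Delta$ and $\Theta$ have the same type $(\Sigma,\Gamma)$ and the same mass.
\item For every $\delta$, and every closed $R$ with $\Gamma_R\subseteq\Sigma\setminus\Gamma$ such that $\Delta\parallel R$ and $\Theta\parallel R$ are deterministic, the $(\delta,\tau)$-successors of the latter are related.
\end{itemize}
\end{definition}

Let $\env(\Delta)=\sum\Delta(\conf{\rho,P})\tr_\Gamma\rho$ be the state of the environment.
For a superoperator $\E$ on the environment, $\E\Delta$ is obtained by applying $\E$ to each state as in a branch of a move.
Its mass is $\tr\E(\env(\Delta))$.
The distribution $\dot\E\Delta$ is $\E\Delta$ rescaled to mass $|\Delta|$, and it is empty if $\E\Delta$ is.
We make the set of allowed superoperators a parameter.

\begin{definition}[Labelled Bisimilarities]
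For a set $\G$ of superoperators, $\sim_\G$ is the largest relation such that $\Delta\sim_\G\Theta$ implies the following.
\begin{itemize}
\item $\Delta$ and $\Theta$ have the same type $(\Sigma,\Gamma)$, and $\env(\Delta)=\env(\Theta)$.
\item $\dot\E^{\tilde q}\Delta\sim_\G\dot\E^{\tilde q}\Theta$ for all $\E\in\G$ and all tuples $\tilde q$ in $\Sigma\setminus\Gamma$ of the arity of $\E$.
\item For all $\delta$ and $\mu$, the $(\delta,\mu)$-successors of $\Delta$ and $\Theta$ are related.
\end{itemize}
The relation $\sim_l$ of~\cite{CGLT24} is the case where $\G$ contains all superoperators.
\end{definition}

\begin{remark}\label{rem:det}
In~\cite{CGLT24} determinism is worded as uniqueness of the successor for each scheduler and action.
Read literally, this is too weak for $\sim_s$ and $\sim_l$ to coincide, even without qubits.
Let $Q_j=t\tg c_j!0.\nil$.
The even mixture of $Q_0+Q_1$ and $\nil$ has the same successors as the even mixture of $Q_0$ and $Q_1$.
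In parallel with $r\tg c_0?x.\nil+r\tg c_1?x.\nil$ all successors are still unique, but the scheduler $(t,r)$ leaves mass $1/2$ in the first case and $1$ in the second.
This is why Definition~\ref{def:det} counts moves.
\end{remark}

\subsection{The Pauli Automaton}

A \emph{Pauli state} is a pair $(P,\alpha)$ with $P$ closed and $\alpha\in4^{\Gamma_P}$.
Let $X_\Gamma$ be the real vector space whose basis is the set of Pauli states with $\Gamma_P=\Gamma$.
A \emph{letter} $\lambda$ is either a label that carries no qubit, or a pair $\ell[a]$ where $\ell$ carries a qubit and $a\in\{0,1,2,3\}$.
The linear map $W_\lambda$ sends $(P,\alpha)$ to a sum with one term for each move of $P$ with the label of $\lambda$.
The term is
\[
\begin{array}{l@{\qquad}l}
\sum_m\sum_{\alpha'}\F_m[\alpha',\alpha]\,(P_m,\alpha') & \text{if $\lambda$ carries no qubit,}\\[1mm]
(P',\,\alpha|_{\Gamma_P\setminus\{q\}})\text{ if }\alpha(q)=a,\text{ and }0\text{ otherwise} & \text{if }\lambda=(t,c!q)[a],\\[1mm]
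(P',\,\alpha\{q\mapsto a\}) & \text{if }\lambda=(t,c?q)[a],
\end{array}
\]
where $(\F_m,P_m)_m$, respectively $(\id,P')$, is the result of the move.
The final weight $\eta(P,\alpha)$ is $1$ if $\alpha=\vec0$, and $0$ otherwise.
A vector $\xi\in X_\Gamma$ gives to a word the weight
\[
\sem\xi(\lambda_1\cdots\lambda_k)=\eta(W_{\lambda_k}\cdots W_{\lambda_1}\xi).
\]
This automaton is defined for all processes, deterministic or not.
A distribution $\Delta$ of type $(\Sigma,\Gamma)$ has one initial vector for each $\beta\in4^{\Sigma\setminus\Gamma}$, namely
\[
\hat\Delta_\beta=\sum_{\conf{\rho,P}}\Delta(\conf{\rho,P})\sum_{\alpha\in4^\Gamma}\rho[\alpha\beta]\,(P,\alpha).
\]
We write $\Delta\equiv\Theta$ if the two have the same type $(\Sigma,\Gamma)$ and $\sem{\hat\Delta_\beta}(w)=\sem{\hat\Theta_\beta}(w)$ for every $\beta$ and every word $w$ whose labels are over $\Sigma$.

\begin{theorem}\label{thm:main}
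On deterministic distributions, $\sim_s$, $\sim_l$ and $\equiv$ coincide.
\end{theorem}
\begin{proof}[sketch; see Appendix~\ref{app:beh}]
Transitions, superoperators and parallel composition act linearly on $\hat\Delta$, and they preserve the vectors whose weights all vanish.
So $\equiv$ is a bisimulation of both kinds.
Conversely, superoperators span all the linear maps on a qubit.
Hence every weight is a linear combination of success probabilities of experiments, and each experiment can be run by a sequential context.
\qed\end{proof}

\begin{example}
The non-zero coordinates of $\Phi$ are $\Phi[00]=\Phi[11]=\Phi[33]=1$ and $\Phi[22]=-1$.
Start Alice in $\conf{\Phi,P_j}$, and consider the word
\[
(t,c!q)[3]\;\;(t,c?q)[0]\;\;(t,\tau)\;\;(t,\tau).
\]
The first letter selects $\alpha(p)=3$, and the last one selects the outcome $j$.
The weight is therefore $\frac12\tr(\ket j\bra jZ)=(-1)^j/2$, which separates the two versions.
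\end{example}

\subsection{Which Superoperators are Needed}

The linear maps on the Hermitian operators of one qubit form a real algebra of dimension $16$.
We call $\G$ \emph{complete} if this algebra is spanned by the compositions of one-qubit members of $\G$, including the empty composition.

\begin{theorem}\label{thm:complete}
The relations $\sim_\G$ and $\sim_s$ coincide if and only if $\G$ is complete.
If it is not, they differ already for two sequential processes on two qubits.
\end{theorem}
\begin{proof}[sketch; see Appendix~\ref{app:beh}]
Sufficiency uses the spanning argument of Theorem~\ref{thm:main}.
For necessity, we let Alice measure an observable that vanishes on every state that $\G$ can produce from her Bell pair.
\qed\end{proof}

Let $\G_0=\{\D,\Pi\}$, where
\[
\D(\rho)=D\rho D^\dagger\text{ with }D=\mathrm{diag}(1,3i/5),\qquad
\Pi(\rho)=\ket+\bra+\,\rho\,\ket+\bra+.
\]

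\begin{corollary}\label{cor:two}
We have ${\sim_{\G_0}}={\sim_s}$.
The relation $\sim_\G$ is strictly coarser than $\sim_s$ if $\G$ has at most one element, or if all its elements are trace-preserving.
\end{corollary}

\subsection{Congruence}

We now compare processes directly.
An \emph{instance} for a type $\Gamma$ is an assignment $\theta$ of values to variables that sends the variables in $\Gamma$ to distinct qubit names outside $\Gamma$.
An open process is deterministic if all its instances are.

\begin{definition}
Let $P$ and $Q$ be deterministic and of the same type $\Gamma$.
We write $P\simeq Q$ if $\overline{\conf{\rho,P\theta}}\sim_s\overline{\conf{\rho,Q\theta}}$ for every instance $\theta$ and every state $\rho$ of any register that contains $\Gamma\theta$.
\end{definition}

\begin{theorem}\label{thm:congruence}
Let $P$ and $Q$ be deterministic and of the same type.
\begin{enumerate}
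\item $P\simeq Q$ if and only if $\sem{(P\theta,\alpha)}=\sem{(Q\theta,\alpha)}$ for all instances $\theta$ and all $\alpha$.
\item If $P\simeq Q$, then $C[P]\simeq C[Q]$ for every context $C$ such that both sides are well typed and deterministic.
The context may use all the operators, may bind variables of $P$ and $Q$, and may have holes in the bodies of new recursive definitions.
\end{enumerate}
\end{theorem}
\begin{proof}[sketch; see Appendix~\ref{app:beh}]
The first item follows from Theorem~\ref{thm:main}, because states span $\Herm(\Sigma)$.
For the second, every operator preserves agreement on words of length at most $k$, and a prefix increases $k$.
\qed\end{proof}

\section{Deciding Bisimilarity}\label{sec:dec}

Fix a number field $\mathbb K\subseteq\mathbb C$ that contains $i$ and is closed under conjugation.
For instance, $\mathbb Q(i,\sqrt2)$ covers the Clifford and $T$ gates.
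Superoperators and measurements are given by explicit Kraus matrices over $\mathbb K$, and numbers are written in binary.
A distribution is a list of configurations with rational weights.
Each state is a tensor product of explicit matrices over $\mathbb K$, so a register such as $\ket{0\cdots0}$ has linear size.
Inputs are promised to be deterministic.

\begin{theorem}\label{thm:complexity}
The problems of deciding $\Delta\sim_s\Theta$ and of deciding $P\simeq Q$ are both
\begin{enumerate}
\item $\CeqP$-complete for lqCCS, that is, without recursion;
\item $\PSPACE$-complete with finite-control definitions;
\item $\Pi^0_1$-complete with arbitrary definitions.
\end{enumerate}
The first lower bound holds for one-qubit processes without communication, sum or parallel composition.
\end{theorem}
\begin{proof}[sketch; see Appendix~\ref{app:dec}]
Since data are only compared, a short distinguishing word can be chosen with small data.
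Without recursion, words have linear length and the sum of the squares of all the weight differences gives a $\GapP$ function.
With finite control, Fact~\ref{fact:length} bounds the length exponentially, and the sum of squares is a matrix product that can be evaluated in polynomial space.
The lower bounds encode model counting, space-bounded machines and counter machines.
\qed\end{proof}

\section{Conclusions and Future Work}\label{sec:conc}

Scheduled bisimilarity is the equivalence of a weighted automaton.
This determines the superoperators that a labelled definition needs, extends congruence from parallel composition to the whole language, and gives the exact complexity of verification.
Some assumption on tags remains necessary (Remark~\ref{rem:det}).
The upper bounds also use the fact that lqCCS expressions compare numbers but do no arithmetic.

\paragraph{\textbf{Future Work.}}
We have not treated weak equivalences, which would abstract from internal steps and their tags.
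Nor have we treated schedulers that test whether a tag is enabled, as those of~\cite{CP07} do.
Such tests read only classical data, so they may fit the same linear framework.
A complete axiomatization of $\simeq$ is another natural goal.

\begin{thebibliography}{99}

\bibitem{BFKM24}
Boja\'nczyk, M., Fijalkow, J., Klin, B., Moerman, J.: Orbit-finite-dimensional vector spaces and weighted register automata. TheoretiCS 3, article 13 (2024)

\bibitem{Bor77}
Borodin, A.: On relating time and space to size and depth. SIAM J. Comput. 6(4) (1977)

\bibitem{CDLT}
Ceragioli, L., Di Lavore, E., Lomurno, G., Tedeschi, G.: A coalgebraic model of quantum bisimulation. In: ACT 2024. arXiv:2509.20933

\bibitem{CGLT-concur}
Ceragioli, L., Gadducci, F., Lomurno, G., Tedeschi, G.: Effect semantics for quantum process calculi. In: CONCUR 2024

\bibitem{CGLT24}
Ceragioli, L., Gadducci, F., Lomurno, G., Tedeschi, G.: Quantum bisimilarity is a congruence under physically admissible schedulers. In: APLAS 2024. arXiv:2408.15087

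\bibitem{CGLT-popl}
Ceragioli, L., Gadducci, F., Lomurno, G., Tedeschi, G.: Quantum bisimilarity via barbs and contexts: curbing the power of non-deterministic observers. Proc. ACM Program. Lang. 8(POPL) (2024)

\bibitem{CGLT26}
Ceragioli, L., Gadducci, F., Lomurno, G., Tedeschi, G.: Verification of quantum protocols adopting physically admissible schedulers. arXiv:2604.23756 (2026)

\bibitem{CP07}
Chatzikokolakis, K., Palamidessi, C.: Making random choices invisible to the scheduler. In: CONCUR 2007

\bibitem{CDP09}
Chiribella, G., D'Ariano, G.M., Perinotti, P.: Theoretical framework for quantum networks. Phys. Rev. A 80, 022339 (2009)

\bibitem{Coo85}
Cook, S.A.: A taxonomy of problems with fast parallel algorithms. Inf. Control 64 (1985)

\bibitem{Dav12}
Davidson, T.A.S.: Formal verification techniques using quantum process calculus. Ph.D. thesis, University of Warwick (2012)

\bibitem{DF12}
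Deng, Y., Feng, Y.: Open bisimulation for quantum processes. In: IFIP TCS 2012

\bibitem{DHR08}
Doyen, L., Henzinger, T.A., Raskin, J.-F.: Equivalence of labeled Markov chains. Int. J. Found. Comput. Sci. 19(3) (2008)

\bibitem{FDY14}
Feng, Y., Deng, Y., Ying, M.: Symbolic bisimulation for quantum processes. ACM Trans. Comput. Log. 15(2) (2014)

\bibitem{FDY12}
Feng, Y., Duan, R., Ying, M.: Bisimulation for quantum processes. ACM Trans. Program. Lang. Syst. 34(4) (2012)

\bibitem{FFK94}
Fenner, S., Fortnow, L., Kurtz, S.: Gap-definable counting classes. J. Comput. Syst. Sci. 48(1) (1994)

\bibitem{FGHP99}
Fenner, S., Green, F., Homer, S., Pruim, R.: Determining acceptance possibility for a quantum computation is hard for the polynomial hierarchy. Proc. R. Soc. Lond. A 455 (1999)

\bibitem{GN05}
Gay, S.J., Nagarajan, R.: Communicating quantum processes. In: POPL 2005

\bibitem{KMOWW13}
Kiefer, S., Murawski, A.S., Ouaknine, J., Wachter, B., Worrell, J.: On the complexity of equivalence and minimisation for Q-weighted automata. Log. Methods Comput. Sci. 9(1) (2013)

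\bibitem{NC10}
Nielsen, M.A., Chuang, I.L.: Quantum Computation and Quantum Information. Cambridge University Press (2010)

\bibitem{PHOW20}
Peng, T., Harrow, A.W., Ozols, M., Wu, X.: Simulating large quantum circuits on a small quantum computer. Phys. Rev. Lett. 125, 150504 (2020)

\bibitem{Sch61}
Sch\"utzenberger, M.P.: On the definition of a family of automata. Inf. Control 4 (1961)

\bibitem{Tan10}
Tanaka, Y.: Exact non-identity check is NQP-complete. Int. J. Quantum Inf. 8(5) (2010)

\bibitem{Tau89}
Taubner, D.: Finite Representations of CCS and TCSP Programs by Automata and Petri Nets. LNCS 369, Springer (1989)

\bibitem{Tze96}
Tzeng, W.-G.: On path equivalence of nondeterministic finite automata. Inf. Process. Lett. 58(1) (1996)

\bibitem{WLY19}
Wang, Q., Liu, J., Ying, M.: Equivalence checking of quantum finite-state machines. arXiv:1901.02173 (2019)

\end{thebibliography}

\appendix

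\section{The Type System}\label{app:types}

A type is a finite set of qubit names and qubit variables.
Bound variables are taken to be fresh, and $\uplus$ is disjoint union.
\begin{itemize}
\item $\nil_{\tilde e}$ owns the qubits $\tilde e$, which must be distinct.
\item Restriction, $\tau$ prefixes, and inputs and outputs of classical values do not change the type.
\item $t\tg\E(\tilde e).P$ and $t\tg\M(\tilde e\rhd x).P$ have the type of $P$. The $\tilde e$ must be distinct elements of that type, of the right number, and $x$ is numeric.
\item On a quantum channel, $\Gamma\uplus\{x\}\vdash P$ gives $\Gamma\vdash t\tg c?x.P$, and $\Gamma\vdash P$ gives $\Gamma\uplus\{e\}\vdash t\tg c!e.P$.
\item The two branches of a sum or conditional have the same type, which is the type of the whole. A guard may mention qubits that are not owned.
\item $\Gamma\vdash P$ and $\Gamma'\vdash Q$ give $\Gamma\uplus\Gamma'\vdash P\parallel Q$.
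\item A call owns its qubit arguments, which must be distinct. The body of a definition owns exactly its qubit parameters.
\end{itemize}
By induction, $\Gamma\vdash P$ implies $\Gamma\theta\vdash P\theta$ for every instance $\theta$ for $\Gamma$.

\section{Proofs of Section~\ref{sec:beh}}\label{app:beh}

\begin{lemma}\label{lem:g0}
The set $\G_0$ is complete.
\end{lemma}
\begin{proof}
Use the basis of matrix units $\ket j\bra k$ of the complex $2\times2$ matrices.
In it $\D$ is diagonal, with the distinct entries $1$, $-3i/5$, $3i/5$, $9/25$.
So the four coordinate projections are polynomials in $\D$ of degree at most $3$.
All sixteen entries of $\Pi$ equal $1/4$.
Hence the sixteen maps $\D^j\Pi\D^k$ with $0\le j,k\le3$ span all complex-linear maps, and they are linearly independent.
A complex-linear map is determined by its values on Hermitian matrices, so their restrictions to these are independent over $\mathbb R$.
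\qed\end{proof}

\paragraph{Null vectors.}
Let $\Sigma$ be any set of qubit names, possibly infinite, and consider only types contained in it.
Let $N^k$ consist of the vectors $\xi$, in any $X_\Gamma$, such that $\sem\xi$ vanishes on all words over $\Sigma$ of length at most $k$.
Put $N=\bigcap_kN^k$.
Then $\xi\in N^{k+1}$ if and only if $\eta(\xi)=0$ and $W_\lambda\xi\in N^k$ for all $\lambda$ over $\Sigma$.
Extend $(P,\alpha)\parallel(R,\gamma)=(P\parallel R,\alpha\gamma)$ bilinearly, and $(P,\alpha)\setminus c=(P\setminus c,\alpha)$ linearly.

\begin{lemma}\label{lem:par}
Let $\xi\in X_\Gamma\cap N^k$ and $\zeta\in X_{\Gamma'}$, with $\Gamma$ and $\Gamma'$ disjoint.
Then $\xi\parallel\zeta$, $\zeta\parallel\xi$ and $\xi\setminus c$ are in $N^k$.
\end{lemma}
\begin{proof}
We use induction on $k$.
We have $\eta(\xi\parallel\zeta)=\eta(\xi)\eta(\zeta)=0$, which settles $k=0$.
The rules for $\parallel$ give
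\[
W_\lambda(\xi\parallel\zeta)=(W_\lambda\xi)\parallel\zeta+\xi\parallel(W_\lambda\zeta)+\sum_{\lambda_1,\lambda_2}(W_{\lambda_1}\xi)\parallel(W_{\lambda_2}\zeta).
\]
Here the first term is omitted if $\lambda$ inputs a qubit of $\Gamma'$, and the second if it inputs a qubit of $\Gamma$.
The sum is empty unless $\lambda=((t,t'),\tau)$.
In that case it ranges over the pairs formed, in either order, by $(t,c!v)[a]$ and $(t',c?v)[a]$, with $a$ absent when $v$ is classical.
To check the sum, note that an internal communication of $q$ leaves the index of $q$ unchanged, and that the only non-zero term in $a$ is the one where $a$ is that index.

A process has finitely many output moves, so only finitely many terms are non-zero.
Any qubit communicated in them lies in $\Gamma\cup\Gamma'\subseteq\Sigma$.
In each term the factors have disjoint types and the left one is in $N^{k-1}$.
So the induction hypothesis applies.
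The case $\zeta\parallel\xi$ is symmetric.
Finally, $\eta(\xi\setminus c)=\eta(\xi)$, and $W_\lambda(\xi\setminus c)$ is $0$ if $\lambda$ is on $c$ and $(W_\lambda\xi)\setminus c$ otherwise.
\qed\end{proof}

\paragraph{Distributions as vectors.}
Now let $\Sigma$ be a finite register.
Let $V_\Gamma$ be the space of families $z=(z_\beta)$ of vectors of $X_\Gamma$, indexed by $\beta\in4^{\Sigma\setminus\Gamma}$.
Thus $\hat\Delta\in V_\Gamma$.
Put $|z|=\eta(z_{\vec0})$.
For $\ell$ over $\Sigma$ and fitting $\Gamma$, define $T_\ell\colon V_\Gamma\to V_{\Gamma_\ell}$ by
\begin{align}
(T_\ell z)_\beta&=W_\ell z_\beta&&\text{if $\ell$ carries no qubit,}\label{eq:cl}\\
(T_\ell z)_{\beta\{q\mapsto a\}}&=W_{\ell[a]}z_\beta&&\text{if $\ell$ outputs $q$,}\label{eq:out}\\
(T_\ell z)_\beta&=\textstyle\sum_aW_{\ell[a]}z_{\beta\{q\mapsto a\}}&&\text{if $\ell$ inputs $q$.}\label{eq:in}
\end{align}
For the other labels put $T_\ell=0$.
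For a linear map $\F$ on the environment, and a closed $R$ with $\Gamma_R\subseteq\Sigma\setminus\Gamma$, put
\begin{equation}\label{eq:envop}
(\F z)_{\beta'}=\sum_\beta\F[\beta',\beta]\,z_\beta,\qquad
(z\parallel R)_\beta=\sum_{\gamma\in4^{\Gamma_R}}z_{\gamma\beta}\parallel(R,\gamma).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\Delta$ be deterministic.
The vector of its $(\delta,\mu)$-successor is $\sum_s\delta(s)\,T_{(s,\mu)}\hat\Delta$.
The vectors of $\E\Delta$ and $\Delta\parallel R$ are $\E\hat\Delta$ and $\hat\Delta\parallel R$.
Moreover $\env(\Delta)[\beta]=\eta(\hat\Delta_\beta)$, and so $|\Delta|=|\hat\Delta|$.
\end{lemma}
\begin{proof}
By linearity, take a single scheduler and $\Delta=\overline{\conf{\rho,P}}$.
There is at most one move with the given label $\ell$, and if there is none both sides are zero.
Suppose that the move carries no qubit.
The probability of a branch cancels the normalization of its state, and a branch of probability zero has $\F_m(\rho)=0$.
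So the $\beta$-component of the successor is $\sum_{m,\alpha'}\F_m(\rho)[\alpha'\beta]\,(P_m,\alpha')$, which is $W_\ell\hat\Delta_\beta$ by~\eqref{eq:pauli}.

A move that carries $q$ leaves $\rho$ unchanged, and it transfers the index of $q$ between $\alpha$ and $\beta$.
After an output, the component at $\beta\{q\mapsto a\}$ is $\sum_{\alpha'}\rho[\alpha'\{q\mapsto a\}\beta]\,(P',\alpha')$.
After an input, the component at $\beta$ is $\sum_{a,\alpha}\rho[\alpha\{q\mapsto a\}\beta]\,(P',\alpha\{q\mapsto a\})$.
These are~\eqref{eq:out} and~\eqref{eq:in}.
The remaining claims are immediate from~\eqref{eq:pauli} and the definitions.
\qed\end{proof}

\begin{lemma}[Tomography]\label{lem:tomo}
Let $\G$ be complete, and let $U_\Gamma\subseteq V_\Gamma$ be subspaces, one for each $\Gamma\subseteq\Sigma$.
Suppose that for every $z\in U_\Gamma$:
\begin{itemize}
\item $|z|=0$;
\item $T_\ell z\in U_{\Gamma_\ell}$ for all $\ell$ over $\Sigma$ that fit $\Gamma$;
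\item $\E^qz\in U_\Gamma$ for all one-qubit $\E\in\G$ and all $q\in\Sigma\setminus\Gamma$.
\end{itemize}
Then $z_\beta\in N$ for all $z\in U_\Gamma$ and all $\beta$.
\end{lemma}
\begin{proof}
By completeness, $U_\Gamma$ is closed under every linear map on a qubit $q$ of the environment.
Let $e_{ab}$ be the map whose coordinate $[a,b]$ is $1$ and whose other coordinates are $0$.
Then $(e^q_{ab}z)_{\beta'\{q\mapsto a'\}}$ is $z_{\beta'\{q\mapsto b\}}$ if $a'=a$, and $0$ otherwise.

We prove $\sem{z_\beta}(w)=0$ by induction on $w$, for all $\Gamma$, $z$ and $\beta$ at once.
For the empty word, apply $e^q_{0,\beta(q)}$ to each qubit $q$ of the environment.
This gives $z'\in U_\Gamma$ with $z'_{\vec0}=z_\beta$, so $\eta(z_\beta)=|z'|=0$.

Let $w=\lambda w'$, and let $\ell$ be the label of $\lambda$.
If $\ell$ does not fit $\Gamma$, then $W_\lambda z_\beta=0$.
Otherwise it is enough to show that $W_\lambda z_\beta$ is a component of a vector in $U_{\Gamma_\ell}$.
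Unless $\ell$ inputs a qubit, it is a component of $T_\ell z$ by~\eqref{eq:cl} or~\eqref{eq:out}.
If $\lambda=\ell[a]$ inputs $q$, write $\beta=\beta'\{q\mapsto b\}$.
Then~\eqref{eq:in} gives $W_\lambda z_\beta=(T_\ell\,e^q_{ab}z)_{\beta'}$.
\qed\end{proof}

\begin{lemma}\label{lem:sound}
The relation $\equiv$ is contained in $\sim_s$ and in every $\sim_\G$.
If $\G$ is complete, then $\sim_\G$ is contained in $\equiv$.
\end{lemma}
\begin{proof}
By definition, $\Delta\equiv\Theta$ says that all components of $\hat\Delta-\hat\Theta$ are in $N$.
This property is preserved by~\eqref{eq:cl}--\eqref{eq:envop}, using Lemma~\ref{lem:par} for parallel composition.
By Lemma~\ref{lem:linear} it implies that environments and masses are equal.
In particular, $\dot\E$ rescales $\E\Delta$ and $\E\Theta$ by the same factor.
So $\equiv$ satisfies the clauses of both definitions.

Conversely, let $U_\Gamma$ be spanned by the vectors $\hat\Delta-\hat\Theta$ with $\Delta\sim_\G\Theta$ of type $(\Sigma,\Gamma)$.
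The first two hypotheses of Lemma~\ref{lem:tomo} hold by Lemma~\ref{lem:linear}.
For the third, $\env(\Delta)=\env(\Theta)$ gives $|\E^q\Delta|=|\E^q\Theta|$.
Thus $\E^q(\hat\Delta-\hat\Theta)$ is a scalar multiple of the difference of the vectors of $\dot\E^q\Delta$ and $\dot\E^q\Theta$, which are related.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The set of all superoperators is complete by Lemma~\ref{lem:g0}.
So by Lemma~\ref{lem:sound} it only remains to show that $\Delta\sim_s\Theta$ implies $\Delta\equiv\Theta$.

An \emph{experiment} from $\Gamma$ is a finite sequence $u$ of steps.
A step is either a label over $\Sigma$ that fits the current type, or a map $\E^q$ with $\E\in\G_0$ and $q$ in the current environment.
Let $uz$ and $u\Delta$ be the results of applying the steps in order, without rescaling.
The spaces $U_\Gamma=\{z:|uz|=0\text{ for all }u\}$ satisfy the hypotheses of Lemma~\ref{lem:tomo}.
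Hence it suffices to prove $|u\Delta|=|u\Theta|$ for every $u$.
We may assume that each input or output in $u$ has a single tag, since otherwise both masses are $0$.

Choose a tag $r$ that does not occur in $\Delta$, $\Theta$, $u$ or the definitions.
By recursion on $u$ we define a sequence of schedulers and a process $R_u$ that owns the whole current environment $\tilde p$.
For the empty experiment, $R_u=\nil_{\tilde p}$.
Otherwise let $u'$ be $u$ without its first step, and let $x$ be fresh.
\begin{itemize}
\item For a step $(s,\tau)$, put $R_u=R_{u'}$ and schedule $s$.
\item For a step $(t,c?v)$, put $R_u=r\tg c!v.R_{u'}$ and schedule $(r,t)$.
\item For a step $(t,c!v)$ with $v$ classical, put
\[R_u=r\tg c?x.\,\ite{x=v}{r\tg\tau.R_{u'}}{\nil_{\tilde p}}\]
and schedule $(t,r)$ and then $r$.
If $v$ is a qubit, write $x$ for $v$ inside $R_{u'}$ and use $\nil_{\tilde p,x}$ in the second branch.
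\item For a step $\E^q$, write $\E(\rho)=E\rho E^\dagger$ and $\M=\{E,\sqrt{I-E^\dagger E}\}$. Put
\[R_u=r\tg\M(q\rhd x).\,\ite{x=0}{r\tg\tau.R_{u'}}{\nil_{\tilde p}}\]
and schedule $r$ twice.
\end{itemize}

The composition of $R_u$ with a deterministic $P$ not containing $r$ is deterministic.
Indeed, its derivatives have the form $P'\parallel R'$, where $P'$ is reachable from $P$, and $R'$ has at most one move up to the received value, tagged $r$.
A scheduler without $r$ selects only moves of $P'$, and $r$ selects only the move of $R'$.
A pair $(t,r)$ or $(r,t)$ selects at most the synchronization of that move with the move of $P'$ tagged $t$.

In each case the listed $\tau$-transitions lead from $\Delta\parallel R_u$ to $(u_1\Delta)\parallel R_{u'}$, where $u_1$ is the first step.
In the last two cases, the second scheduler removes exactly the configurations where the guard is false.
The whole sequence therefore leads to distributions of mass $|u\Delta|$ and $|u\Theta|$.
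Apply the definition of $\sim_s$ with the context $R_u$ for the first transition, and with the context $\nil$, which changes no move, for the others.
It follows that the two masses are equal.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
If $\G$ is complete, apply Lemma~\ref{lem:sound} and Theorem~\ref{thm:main}.
Otherwise, the span $\mathcal A$ of the compositions of its one-qubit members has dimension less than $16$.
Take $\Sigma=\{p,q\}$.
The Choi map $\F\mapsto\F^q(\Phi)$ is a linear bijection from the linear maps on one qubit onto $\Herm(\Sigma)$.
So there is a Hermitian $O\ne0$, of norm at most $1$, with
\[
\tr\big(O\,\F^q(\Phi)\big)=0\qquad\text{for all }\F\in\mathcal A.
\]
Let $\M=\{\sqrt{(I+O)/2},\sqrt{(I-O)/2}\}$.
Let $Q_j$ be the process $P_j$ of Example~\ref{ex:alice} with $\M(p,x\rhd y)$ in place of $\M_{01}(p\rhd y)$, and let $\Delta_j=\overline{\conf{\Phi,Q_j}}$.

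Relate the pairs obtained from $(\Delta_0,\Delta_1)$ by the same sequence of transitions and maps $\dot\E$ with $\E\in\G$.
To conclude $\Delta_0\sim_\G\Delta_1$ we must check that related distributions have equal environments.
The environment contains a qubit only between the output and the input, and it is then $\{q\}$.
So only one-qubit members of $\G$ are ever applied, and only $q$ can be received.
Until the measurement, the two distributions are thus either empty or put the same weight on the same state, which is proportional to $\F^q(\Phi)$ for some $\F\in\mathcal A$.
By the choice of $O$, both outcomes then have probability $1/2$.
Hence the masses agree after the measurement and after the last $\tau$.
At those stages the environment has no qubits, so $\env$ is the mass.

On the other hand, superoperators span all linear maps by Lemma~\ref{lem:g0}.
So some superoperator $\E$ has $\tr(O\,\E^q(\Phi))\ne0$.
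Applying $\dot\E^q$ between the output and the input gives different final masses.
Thus $\Delta_0\not\sim_l\Delta_1$, and so $\Delta_0\not\sim_s\Delta_1$.
\qed\end{proof}

\begin{proof}[of Corollary~\ref{cor:two}]
The set $\G_0$ is complete, and every $\sim_\G$ contains $\sim_s$ by Lemma~\ref{lem:sound} and Theorem~\ref{thm:main}.
A single map generates a commutative algebra.
Every linear combination of trace-preserving maps sends traceless operators to traceless operators.
So in neither case is $\G$ complete.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:congruence}]
For the first item, put $\xi_\alpha=(P\theta,\alpha)-(Q\theta,\alpha)$.
By Theorem~\ref{thm:main}, the configurations with state $\rho$ on $\Sigma$ are bisimilar if and only if
\[
\sum_\alpha\rho[\alpha\beta]\,\sem{\xi_\alpha}(w)=0\qquad\text{for all $\beta$ and all $w$ over $\Sigma$.}
\]
This holds if every $\sem{\xi_\alpha}$ is zero.
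Conversely, given $w$, choose $\Sigma$ to contain $\Gamma\theta$ and the qubits in $w$.
If the equation holds for all states, it holds for all $\rho\in\Herm(\Sigma)$.
Taking $\rho=\sigma_{\alpha\vec0}$ and $\beta=\vec0$ gives $\sem{\xi_\alpha}(w)=0$.

For the second item, take $N^k$ relative to the set of all qubit names.
For arbitrary processes of the same type, deterministic or not, write $P\approx_kQ$ if $(P\theta,\alpha)-(Q\theta,\alpha)\in N^k$ for all instances $\theta$ and all $\alpha$.
This is an equivalence relation.
Since $\eta$ depends only on $\alpha$, the relation $\approx_0$ is equality of types.
Assume $P\approx_kQ$.
\begin{itemize}
\item Parallel composition and restriction preserve $\approx_k$ by Lemma~\ref{lem:par}.
\item So does sum, since $W_\lambda(P+R,\alpha)=W_\lambda(P,\alpha)+W_\lambda(R,\alpha)$ for closed processes. So does a conditional, since under each instance $W_\lambda$ acts on it as on the selected branch.
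\item For a prefix, $W_\lambda$ sends $((\pi.P)\theta,\alpha)-((\pi.Q)\theta,\alpha)$ to a linear combination of vectors $(P\theta',\alpha')-(Q\theta',\alpha')$.
Here $\theta'$ is $\theta$, possibly updated at the variable bound by $\pi$.
It is an instance for the type of $P$, because an owned qubit is never received.
Hence $\pi.P\approx_{k+1}\pi.Q$.
\end{itemize}
If $P\simeq Q$, then $P\approx_kQ$ for all $k$, and the same holds in any context without new definitions.

Suppose now that there are holes in new definitions.
Let $A_j$ and $A_j'$ be the constants obtained by filling them with $P$ and with $Q$.
We show $A_j(\tilde e)\approx_kA'_j(\tilde e)$ for all $j$ and $\tilde e$ by induction on $k$, the case $k=0$ being trivial.
Calls in a body occur under prefixes, so the three cases above and the induction hypothesis relate corresponding bodies by $\approx_{k+1}$.
A call has the moves of an instance of its body, which completes the induction.
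Thus $C[P]\approx_kC[Q]$ for all $k$, and the first item applies.
\qed\end{proof}

\section{Proofs of Section~\ref{sec:dec}}\label{app:dec}

This appendix proves Theorem~\ref{thm:complexity}.
Let $n$ be the size of the input, and assume that the two types agree.
By Theorems~\ref{thm:main} and~\ref{thm:congruence}, both problems ask whether there is no \emph{witness}, that is, no pair $(\iota,w)$ with $\sem{\xi_\iota}(w)\ne0$.
For distributions, $\iota=\beta$, $\xi_\iota=\hat\Delta_\beta-\hat\Theta_\beta$, and $w$ is over $\Sigma$.
For processes, $\iota=(\theta,\alpha)$ with $\theta$ restricted to the free variables, and $\xi_\iota=(P\theta,\alpha)-(Q\theta,\alpha)$.

\paragraph{Weights.}
A \emph{run} for $(\iota,w)$ chooses a summand in the definition of $\xi_\iota$, and then a move, a branch and a new assignment of indices for each letter.
The number $\sem{\xi_\iota}(w)$ is the sum of the weights of the runs.
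The weight of a run is the product of an initial coefficient, one transition coefficient per letter, and a final weight $0$ or $1$.

All coefficients lie in $\mathbb K\cap\mathbb R$, which we write as $\mathbb Q(\vartheta)$ for a fixed algebraic integer $\vartheta$.
A transition coefficient is $0$, $1$, or a Pauli coordinate of an explicitly given superoperator.
An initial coefficient is $\pm1$, or a rational from the input times a product of Pauli coordinates of explicitly given matrices, with a sign.
So each coefficient is computable in polynomial time.
So is a positive integer $d$ such that $d$ times any coefficient lies in $\mathbb Z[\vartheta]$.

\paragraph{Small values.}
Let $B$ be the largest numeral or number of measurement outcomes in the input.
A value is \emph{anonymous} if it is a number above $B$, or a qubit name that does not occur in the input.
Expressions only compare values, so every anonymous value in a run occurs in $(\iota,w)$.
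Rename these values to other anonymous values of the same type, injectively and preserving the order of numbers.
This preserves the results of all comparisons, and so it gives a weight-preserving bijection on runs.

A pair $(\iota,w)$ with $|w|\le L$ contains at most $L+n$ anonymous values.
So if there is a witness of length at most $L$, there is an \emph{$L$-small} one.
By this we mean that it has length at most $L$, uses only the first $L+n$ anonymous values of each type, and uses only tags and channels from the input.

\paragraph{Without recursion.}
Each move removes a prefix, so witnesses have length at most $n$.
Runs for $n$-small pairs have polynomial size and can be checked in polynomial time.
Multiplied by $d^{n+1}$, the weight of a run has integer coordinates in the basis $1,\vartheta,\vartheta^2,\dots$, and these are computable in polynomial time.
By Fact~\ref{fact:gap}, the $j$-th coordinate $g_j(\iota,w)$ of $d^{n+1}\sem{\xi_\iota}(w)$ is a $\GapP$ function.
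Hence so is
\[
\sum_{(\iota,w)\ n\text{-small}}\ \sum_jg_j(\iota,w)^2 .
\]
It vanishes exactly when there is no witness, so both problems are in $\CeqP$.

For hardness, let $\varphi$ be a formula in $m$ variables, with $\#\varphi$ models.
Write it as a guard in the atoms $y_j=1$.
Let $P_\varphi$ perform $t\tg\M_\pm(q\rhd x_j).\,t\tg\M_{01}(q\rhd y_j)$ for $j=1,\dots,m$, and then continue as
\[
\ite{\varphi}{t\tg\tau.\nil_q}{\nil_q}.
\]
Whatever the initial state of $q$, the $y_j$ are independent uniform bits.
So the mass is $1$ during the first $2m$ steps, and it is $\#\varphi/2^m$ after the last one.
By Lemma~\ref{lem:linear} and linearity in the state, $\sem{(P_\varphi,\alpha)}$ is zero for $\alpha\ne\vec0$, and for $\alpha=\vec0$ it is given by these masses.
Hence $\#\varphi=\#\psi$ holds if and only if $P_\varphi\simeq P_\psi$, and if and only if the two processes are bisimilar in the state $\ket0\bra0$.

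\paragraph{Finite control.}
Bodies contain neither $\parallel$ nor $\setminus$.
A reachable process therefore consists of occurrences of these operators inherited from an input process, applied to at most $n$ subterms of the input with values substituted for their variables.
Let $S$ be the set of Pauli states of this form.
Each of them has one of $2^{\poly(n)}$ shapes and contains $k\le\poly(n)$ values.

To bound the length of witnesses, replace the anonymous numbers and the anonymous names by two copies of $\mathbb Q$.
The former are ordered as rationals and lie above $B$, and the latter are only tested for equality.
By the renaming argument, this does not change whether there is a witness of a given length.
The automorphisms of $(\mathbb Q,<)$ now act on states, letters and indices $\iota$, and they preserve all coefficients.
The orbit of a state is fixed by its shape, its non-anonymous values, its Pauli indices and the order pattern of its rationals.
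Within its orbit, a state is determined by its set of rationals.
So Fact~\ref{fact:length} applies to $S$ with $h\le2^{\poly(n)}$.
Fix a power of two $L=2^{\poly(n)}$ that is at least $h\cdot(k+1)!$.

Let $Y_m$ be spanned by the vectors $W_{\lambda_j}\cdots W_{\lambda_1}\xi_\iota$ with $j\le m$, using the letters allowed in witnesses.
These subspaces are invariant, and $Y_{m+1}=Y_m+\sum_\lambda W_\lambda Y_m$.
So the chain is constant from its first repetition, and hence from $Y_L$ on.
If there is a witness, then $\eta$ does not vanish on $Y_L$, and so there is an $L$-small witness.

Return to ordinary values, and keep only the states, letters and indices whose values are allowed in $L$-small pairs.
This gives a finite automaton in which all these objects have descriptions of polynomial length.
The entries of $W_\lambda$ and $\xi_\iota$ are computable in polynomial time.
For each $m\le L$ we have
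\[
\sum_\iota\sum_{|w|=m}\sem{\xi_\iota}(w)^2=(\eta\otimes\eta)\Big(\sum_\lambda W_\lambda\otimes W_\lambda\Big)^{m}\sum_\iota\xi_\iota\otimes\xi_\iota .
\]
The weights are real, so this is zero exactly when there is no such witness of length $m$.
Multiply each factor on the right by $d^2$, and replace each element of $\mathbb Z[\vartheta]$ by its integer multiplication matrix.
We obtain a product of integer matrices of total size $2^{\poly(n)}$, any bit of which can be recomputed in polynomial space.
By Fact~\ref{fact:matrix} the product can be tested for zero in polynomial space.
Trying every $m\le L$ shows that both problems are in $\PSPACE$.

For hardness, encode the configurations of a deterministic polynomial-space machine by Boolean tuples $\tilde x$.
Let $\mathit{next}$ and $\mathit{acc}$ be polynomial-size expressions for the next configuration and for acceptance.
Define
\[
A(\tilde x)\triangleq\ite{\mathit{acc}(\tilde x)}{\nil}{t\tg\tau.A(\mathit{next}(\tilde x))},\qquad \Omega\triangleq t\tg\tau.\Omega .
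\]
On the initial configuration, $A$ is bisimilar to $\Omega$, in either sense, exactly when the machine does not accept.

\paragraph{General recursion.}
The weight of each pair $(\iota,w)$ is computable, so both problems are in $\Pi^0_1$.
For hardness we use Taubner's counter~\cite{Tau89}.
We omit dummy values, and we give each prefix in the text its own tag.
For $j=0,1$ let
\begin{align*}
Z&\triangleq \mathit{zero}?.Z+\mathit{inc}?.\big((S_0\parallel c_0?.Z)\setminus c_0\big),\\
S_j&\triangleq \mathit{dec}?.c_j!.\nil+\mathit{inc}?.\big((S_{1-j}\parallel c_{1-j}?.S_j)\setminus c_{1-j}\big).
\end{align*}
The value of the counter is the number of waiting inputs on $c_0$ and $c_1$.
Each of them lies directly under a restriction of its channel, and exactly one other component is active.
The restrictions between an active $S_j$ and the innermost waiting input are all on $c_{1-j}$.
So after a decrement the output on $c_j$ reaches that input and no other.

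Given a two-counter machine, take two copies of $Z$ with disjoint channels and tags.
Add one constant per instruction, of the form $\mathit{inc}!.A'$ or $\mathit{zero}!.A'+\mathit{dec}!.A''$, and restrict all channels.
The system is deterministic, because each tag labels at most one active output and each active output has at most one receiver.
Let the halting instruction be $t_0\tg\tau.\nil$ in one copy of the system and $\nil$ in another.
If the machine does not halt, the copies have isomorphic moves and are bisimilar.
If it halts, a sequence of schedulers ending in $t_0$ leaves mass $1$ in the first copy and $0$ in the second.
Non-halting is $\Pi^0_1$-complete, which finishes the proof.
\qed

\end{document}
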